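# Replica symmetry breaking and the nucleation argument in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correspondence between the Parisi distribution and the effective temperatures of slow dynamics uses an unproved step: a short-range system should absorb its equilibrium energy from a weak long-range random perturbation. We determine when this holds regardless of the history of the sample. If replica symmetry is unbroken, it holds for every initial condition and every $p$-spin perturbation. If the system is stochastically stable with a nontrivial Parisi distribution, it fails. For large $p$, every sufficiently weak perturbation then creates states that live for a time exponential in the volume and absorb more energy than any Parisi distribution allows. We also construct a two-dimensional finite-range model with such states.

## I. Introduction

Slowly evolving glasses are described by a fluctuation-dissipation ratio $X(q)$ [1], and equilibrium glasses by the Parisi function $x(q)$. Franz, Mézard, Parisi and Peliti (FMPP) [2] argued that the two coincide in stochastically stable finite-dimensional systems. Kurchan [3], and Franz and Kurchan [4], developed this into an equivalence between the Parisi scheme and multithermalization.

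The argument adds a weak long-range $p$-spin term to the Hamiltonian. The energy absorbed from it measures a moment of $x$ in equilibrium and the same moment of $X$ in dynamics. One then needs the two energies to agree. For local perturbations this follows from nucleation, but nucleation does not apply to long-range ones. FMPP left the question open, and their local substitute requires a further factorization hypothesis, uniform in time. Franz and Kurchan consider metastability at leading order very unlikely and report knowing no instance of it.

Here we show that such metastability is a signature of replica symmetry breaking (RSB). Without RSB we prove the equality of the two energies, from any initial state. With RSB we construct states that violate it. This gives an equivalence between a static and a dynamic property that uses no ansatz for the dynamics. We do not decide whether a quench from a random configuration avoids these states.

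The statics of a short-range system with an added Sherrington–Kirkpatrick term was solved at high temperature by Comets, Guerra and Toninelli [5]. Exponentially slow relaxation is known for mean-field models in RSB phases [6], at large $p$ [7], and for the Sherrington–Kirkpatrick model at low temperature [8]. We borrow the large-$p$ mechanism of [7]. Those bottlenecks, however, need a mean-field coupling of order one. Ours persist as the coupling tends to zero, because the short-range system supplies the necessary states.

## II. Equilibrium: the plateau and the Parisi distribution

### A. The systems

Consider Ising spins in boxes of $\mathbb Z^d$ whose sides all diverge, with a fixed number of spins per site and $N$ spins in all. The temperature is absorbed in the Hamiltonian $H=\sum_S\Phi_S$, whose terms have uniformly bounded range. The Gibbs measure is $\mu\propto e^{-H}$. With $w_x=\sum_{S\ni x}\|\Phi_S\|_\infty$, we assume

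$$\frac1N\sum_x w_x^2\le w^2 .\tag{1}$$

Almost every sample of the Gaussian or $\pm J$ Edwards–Anderson model qualifies. The sample is kept fixed. We write $Q(v,v')=v\cdot v'/N$ and $\|v\|^2=Q(v,v)$, while $|v|$ is the Euclidean norm.

### B. Cells and the plateau

A *decomposition* is a family of disjoint cells $B$ of at most $n$ spins, with $n$ independent of $N$, such that no term of $H$ meets two cells. The other spins form the corridor, whose configuration is $\tau$. Given $\tau$, the cells are independent under $\mu$. Let

$$m=m(\tau)=\mu(\sigma\mid\tau)$$

be the local magnetization, and let $\Gamma_B(\tau)$ be the covariance matrix of $\sigma_B$. The standard decomposition is a periodic array of cubes of side $\ell$, with a corridor of density $O(1/\ell)$.

A decomposition *resolves $q$ to accuracy $\zeta$* if $\mu\big(\big|\|m\|^2-q\big|>\zeta\big)$ is exponentially small in $N$.

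**(H1)** There is a number $q$ such that, for every $\zeta>0$, the cubic decompositions with $\ell$ large enough resolve $q$ to accuracy $\zeta$.

This $q$ is the Edwards–Anderson parameter. The hypothesis says that all coexisting phases share its value. It is a quantitative form of the FMPP assumption that pure phases have the same extensive observables.

### C. Random perturbations

Let $J$ be an array of independent standard Gaussians, with law $\gamma$ and expectation $\mathbb E$. Put

$$K(v)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}v_{i_1}\cdots v_{i_p},\qquad \pi=\pi_\epsilon\propto\mu\,e^{\epsilon K}.$$

Then $\mathbb E K(v)K(v')=NQ(v,v')^p$. Integration by parts gives

$$\chi^{(p)}_{\rm eq}:=\frac{\mathbb E\,\pi(K)}{\epsilon N}=1-\mathbb E\,\pi^{\otimes2}(Q^p)\le1,\tag{2}$$

since $\pi^{\otimes 2}(Q^p)$ is a sum of squares.

For $p=1$ the perturbation is a random field, which we write $\lambda g\cdot\sigma$. Let $\Psi_N(\lambda)=N^{-1}\mathbb E\log\mu(e^{\lambda g\cdot\sigma})$, and define the *anomaly*

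$$\Delta=\limsup_{\lambda\to0}\limsup_{N\to\infty}\frac{2\Psi_N(\lambda)}{\lambda^2}-(1-q).\tag{3}$$

It is the difference between the field-cooled and zero-field-cooled susceptibilities.

We need stochastic stability only for random fields. Let $P_{\lambda,N}$ be the averaged overlap law in the field $\lambda g$.

**(H2)** There is a law $P$, whose support has largest point $q$, such that $\lim_{\lambda\to0}\limsup_N|\int f\,dP_{\lambda,N}-\int f\,dP|=0$ for every continuous $f$.

That the support ends at the Edwards–Anderson parameter is part of the usual Parisi picture. Under (H2), integrating (2) shows that (3) is a true limit, equal to $q-\int Q\,dP(Q)\in[0,q]$. Thus $\Delta>0$ exactly when $P$ is not a point mass.

## III. Dynamics and its dependence on history

Each spin is refreshed at rate one from its conditional law under $\pi$. The initial law $\nu_0$ is arbitrary and may depend on $J$. If $\nu_s$ is the law at time $s$, set

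$$\bar\nu_t=\frac1t\int_0^t\nu_s\,ds,\qquad \chi^{(p)}(t,\nu_0)=\frac{\mathbb E\,\bar\nu_t(K)}{\epsilon N}.$$

This is the susceptibility that [2,4] express, for a quench, as $\int X(C)\,d(C^p)$. We do not use that expression. The step in question is the equality of $\chi^{(p)}(t,\nu_0)$ and $\chi^{(p)}_{\rm eq}$ as $N\to\infty$, $t\to\infty$ and $\epsilon\to0$, in this order.

**Theorem 1.** *Under (H1), $\Delta\ge0$, and for every $p\ge1$*

$$\limsup_{\epsilon\to0}\ \limsup_{t\to\infty}\ \limsup_{N\to\infty}\ \sup_{\nu_0}\big|\chi^{(p)}(t,\nu_0)-(1-q^p)\big|\le4p^2\sqrt\Delta .$$

One admissible initial law is $\pi$ itself. When $\Delta=0$, the theorem therefore proves both the equality of static and dynamic susceptibilities and their stability as $\epsilon\to0$, for all $p$. In general it bounds their difference by $8p^2\sqrt\Delta$.

Below, "w.h.p." means with probability tending to one as $N\to\infty$. A *trap of excess $y>0$* is a $J$-dependent set $W$ such that $\nu=\pi(\cdot\mid W)$ has two properties:

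- $\liminf_N\mathbb E\,\nu(K)/(\epsilon N)\ge1+y$.
- For some $c>0$, w.h.p., the dynamics started from $\nu$ stays within total variation $e^{-cN}$ of $\nu$ until time $e^{cN}$.

By (2), no overlap distribution accounts for the first property.

**Theorem 2.** *Assume (H1) and (H2), with $P$ not a point mass. For every $L\ge1$ there is a constant $C_L$ such that, for each $p\ge C_L\Delta^{-4}$ and all sufficiently small $\epsilon>0$, there is a trap of excess $Lq^p$.*

**Corollary.** *Under (H1) and (H2), the limiting susceptibilities $\chi^{(p)}$ are independent of the initial condition for all $p$ if and only if replica symmetry is unbroken.*

Which alternative holds for the Edwards–Anderson model is disputed; see [9] for a recent argument in favour of replica symmetry. Traps exist independently of that dispute.

**Theorem 3.** *For every $L\ge1$ there are $p$, a finite-range model on $\mathbb Z^2$ satisfying (1), and a sequence $\epsilon_k\to0$ along which the model has traps of excess $L$.*

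## IV. The response inside the cells

### A. Tools

Let $D(\cdot\|\cdot)$ denote relative entropy. Besides the Pinsker, Hoeffding and Gaussian concentration inequalities, we use four standard facts [10].

1. *Entropy inequality.* One has $\nu(F)\le D(\nu\|\mu)+\log\mu(e^F)$. In particular, $\nu(\mathcal E)\le(D(\nu\|\mu)+\log2)/\log(1/\mu(\mathcal E))$.
2. *Transport* [11]. Any law $\rho$ can be coupled to $\gamma$ with mean squared distance at most $2D(\rho\|\gamma)$.
3. *Tensorization.* Relative entropy with respect to a product measure is at most the sum, over the factors, of the mean relative entropies conditional on the other factors. If the product measure is tilted by a potential of oscillation $o$, this holds with an extra factor $e^{o}$ [12].
4. *Gaussian comparison* [13]. If centred Gaussian vectors satisfy $\mathbb E(X_i-X_j)^2\le\mathbb E(Y_i-Y_j)^2$ for all $i,j$, then $\mathbb E\log\sum_ic_ie^{X_i}\le\mathbb E\log\sum_ic_ie^{Y_i}$ for all positive weights $c_i$. The same holds for the expected maxima.

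Constants $C$ may depend on $p$, on the model and on the decomposition, but not on $N$, $t$ or $\epsilon\le1$.

Consider a joint law $\mathbf P$ of $(J,\sigma)$ with $D(\mathbf P\|\gamma\otimes\mu)\le uN$. Applying the transport inequality conditionally on $\sigma$, we obtain

$$J'\sim\gamma\ \text{ independent of }\sigma,\qquad\mathbf E|J-J'|^2\le2uN.\tag{4}$$

If $J$ has marginal $\gamma$, one can always take $u=\log2+2w$.

For $v\in[-1,1]^N$, the linear map $J\mapsto\nabla K(v)$ has operator norm at most $p$. Indeed, $a\cdot\nabla K(v)$ is a sum of $p$ linear forms in $J$, each of norm at most $|a|$. Consequently, for $v,v'\in[-1,1]^N$,

$$\mathbb E\big(K(v)-K(v')\big)^2\le p^2|v-v'|^2.\tag{5}$$

Given a decomposition, write $K=\tilde K+K^\circ$, where $K^\circ$ collects the tuples with two indices in the same cell. Then $\tilde K$ is affine in each $\sigma_B$ and obeys the same bounds as $K$. For bounded $u$,

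$$\mathbf E\Big[K^\circ(\sigma)^2+K^\circ(m)^2+\Big(\sum_B\operatorname{osc}_BK^\circ\Big)^2\Big]\le CN,\tag{6}$$

where $\operatorname{osc}_B$ is the oscillation in $\sigma_B$ with the other spins fixed. To see this, note that $K^\circ$ contains at most $p^2nN^{p-1}$ tuples. For fixed $\sigma$, each of $|K^\circ(\sigma)|$, $|K^\circ(m)|$ and $\sum_B\operatorname{osc}_BK^\circ$ is therefore a maximum of at most $4^N$ linear forms in $J$ of bounded norm. This proves (6) with $J'$ in place of $J$, and (4) transfers it to $J$.

### B. The thermal part of the susceptibility

Let $\pi_B$ be the conditional law of $\sigma_B$ under $\pi$, given all other spins. The departure of $\mathbf P$ from local equilibrium is measured by

$$\mathcal D=\frac1N\sum_B\mathbf E\,D_B,\qquad D_B=D\big(\mathbf P(\sigma_B\in\cdot\mid J,\sigma_{B^c})\,\big\|\,\pi_B\big).$$

**Lemma 1.** *For every $p$ and $\eta>0$ there is $\zeta>0$ with the following property. If a decomposition resolves $q$ to accuracy $\zeta$, there is $u_0>0$ such that, for $\epsilon\le u_0$ and $D(\mathbf P\|\gamma\otimes\mu)\le u_0N$,*

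$$\Big|\frac1N\mathbf E[K(\sigma)-K(m)]-\epsilon(1-q^p)\Big|\le\eta\epsilon+C\sqrt{\mathcal D}+o(1).$$

*The term $o(1)$ is uniform in $\mathbf P$ and $\epsilon$.*

*Proof.* By (6), we may replace $K$ by $\tilde K$, both in the observable and in $\pi_B$, at a cost $o(1)$. Put $h^s=\nabla\tilde K(m+s(\sigma-m))$ and $h=h^1$. Then

$$\tilde K(\sigma)-\tilde K(m)=\int_0^1\sum_B(\sigma_B-m_B)\cdot h^s_B\,ds .$$

The vector $h_B^s$ does not depend on $\sigma_B$, and $\pi_B\propto\mu(\sigma_B\mid\tau)\,e^{\epsilon h_B\cdot\sigma_B}$. By (4), $\mathbf E|h^s|^2\le CN$. The Pinsker and Cauchy–Schwarz inequalities thus let us replace $\sigma_B$ by $\pi_B(\sigma_B)$, at a cost $CN\sqrt{\mathcal D}$.

Taylor expansion in a single cell gives

$$|\pi_B(\sigma_B)-m_B-\epsilon\Gamma_Bh_B|\le C\epsilon f(h_B),\qquad f(z)=|z|\min(1,\epsilon|z|).$$

The function $f$ is 2-Lipschitz and at most $\epsilon|z|^2$. Hence (4) gives $\mathbf E\sum_Bf(h_B)^2\le C(\epsilon^2+u_0)N$, and the Taylor remainder contributes at most $C\epsilon(\epsilon+\sqrt{u_0})N$.

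There remains $\epsilon\,\mathbf E\sum_Bh^s_B\cdot\Gamma_Bh_B$. Replacing $J$ by $J'$ in it costs $C\epsilon\sqrt{u_0}N$. For $x,y$ in one cell,

$$\mathbb E\,\partial_x\tilde K(v)\,\partial_y\tilde K(v')=p\,Q(v,v')^{p-1}\delta_{xy}+O(1/N).$$

Also $\sum_B\operatorname{tr}\Gamma_B=N(1-\|m\|^2)$. Up to $O(1)$, the remaining term is therefore

$$\epsilon N\,\mathbf E\Big[p\big(s+(1-s)Q(m,\sigma)\big)^{p-1}(1-\|m\|^2)\Big].$$

Under $\mu$, both $\|m\|^2$ and $Q(m,\sigma)$ lie within $2\zeta$ of $q$ outside an exponentially unlikely event. For the second quantity, apply Hoeffding's inequality given $\tau$. By the entropy inequality, that event has $\mathbf P$-probability at most $Cu_0+o(1)$. Finally,

$$\int_0^1p\,(s+(1-s)q)^{p-1}(1-q)\,ds=1-q^p.$$

Choose $\zeta$ small, and then $u_0$ small. ∎

### C. Integrating out the cells

The corridor marginal of $\pi$ is proportional to $\mu(\tau)e^{\epsilon K(m)+\Theta(\tau)}$, where

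$$\Theta(\tau)=\log\mu\big(e^{\epsilon[K(\sigma)-K(m)]}\mid\tau\big).$$

Put $\Theta_0=\frac12\epsilon^2(1-q^p)N$. Call $\tau$ *exceptional* if $|\Theta-\Theta_0|>\eta\epsilon^2N$ or $\big|\|m\|^2-q\big|>\zeta$.

**Lemma 2.** *In the setting of Lemma 1 there is $\kappa>0$ such that, for all small $\epsilon$, w.h.p. the exceptional set has weight at most $e^{-\kappa N}$ under each of $\mu$, $\mu e^{\epsilon K(\sigma)}$ and $\mu e^{\epsilon K(m)}$.*

*Proof.* Suppose that a deviation of $\Theta-\Theta_0$ beyond $\eta\epsilon^2N$, of a given sign, has $\gamma\otimes\mu$-probability larger than $e^{-u_0N/2}$. Draw $(J,\tau)$ conditioned on this event, and then draw $\sigma$ from $\pi_{\epsilon'}(\cdot\mid\tau)$, with $0<\epsilon'\le\epsilon$.

This law has $\mathcal D=0$ at coupling $\epsilon'$. Its relative entropy is at most $u_0N/2+2\epsilon\,\mathbf E\max_\sigma|K|$. By (4), applied to the conditioned law, $\mathbf E\max_\sigma|K|\le CN$. So Lemma 1 applies for small $\epsilon$. Since $\partial_{\epsilon'}\Theta=\pi_{\epsilon'}(K(\sigma)-K(m)\mid\tau)$, integration over $\epsilon'$ gives

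$$|\mathbf E\Theta-\Theta_0|\le\tfrac12\eta\epsilon^2N+o(N).$$

This is a contradiction for large $N$.

The exceptional set thus has $\gamma\otimes\mu$-probability at most $e^{-4\kappa N}$, with $\kappa>0$ independent of $\epsilon$. By Cauchy–Schwarz, each of the three weights has mean at most $e^{-2\kappa N+\epsilon^2N}$. Markov's inequality concludes the proof. ∎

## V. What the nucleation argument does give

That dissipation enforces local equilibrium goes back to Holley [14]; see also [15]. With a long-range term present, it yields a bound of order $\epsilon^2$ on the distance from the unperturbed equilibrium.

**Lemma 3.** *Let $\mathbf P=\gamma(dJ)\,\bar\nu_t(d\sigma)$ and $u=D(\mathbf P\|\gamma\otimes\mu)/N$. In the limit $N\to\infty$ followed by $t\to\infty$, uniformly in $\nu_0$:*

*(a) $\mathcal D\to0$ for every cubic decomposition;*

*(b) $\limsup u\le8p^2\epsilon^2$.*

*Proof.* (a) Let $D_x(\nu)$ be the mean relative entropy between the single-spin conditional laws of $\nu$ and $\pi$ at $x$. By Jensen's inequality,

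$$\frac{d}{ds}D(\nu_s\|\pi)\le-\sum_xD_x(\nu_s).$$

Moreover $\mathbb ED(\nu_0\|\pi)\le CN$, and $D_x$ is convex. Hence $\sum_x\mathbb ED_x(\bar\nu_t)\le CN/t$.

Let $o_B=\operatorname{osc}_B(\epsilon K-H)$. Then

$$o_B\le2\sum_{x\in B}w_x+2\sqrt n\,|h_B|+\operatorname{osc}_BK^\circ,$$

so (1), (4) and (6) give $\mathbf E\sum_Bo_B^2\le CN$. Fix $\Lambda\ge1$. Use tensorization when $o_B\le\Lambda$, and the bound $D_B\le n\log2+o_B$ otherwise. This gives

$$\mathcal D\le Ce^\Lambda/t+C/\Lambda .$$

Let $t\to\infty$, and then $\Lambda\to\infty$.

(b) Let $\mu'$ be the product measure that keeps only the interactions inside single cells, with factors $\mu'_B$ and uniform corridor spins. Every discarded term meets the corridor and at most one cell. By (1), the total norm of these terms is $O(N\ell^{-1/2})$.

We have $\pi_B\propto\mu'_Be^{V}$, where $V$ is $\epsilon K$ minus the discarded terms meeting $B$. By Jensen's inequality, $\log(\pi_B/\mu'_B)\le V-\mu'_B(V)$. Tensorization for $\mu'$ then gives

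$$u\le\mathcal D+\frac\epsilon N\,\mathbf EY+O(\ell^{-1/2}),\qquad Y(\sigma)=\sum_B\big[K(\sigma)-\mu'_B(K)\big].$$

Here $\mu_B'(K)$ averages over $\sigma_B$ only.

Each monomial of $K$ meets at most $p$ cells. So $Y$ is a linear form in $J$ of norm at most $2p\sqrt N$, whatever $\ell$ is. By (4), $\mathbf EY\le2pN\sqrt{2u}$. Using (a) and then letting $\ell\to\infty$, we find $u\le2p\epsilon\sqrt{2u}$ in the limit. ∎

*Proof of Theorem 1.* Fix $\eta>0$ and take $\ell$ large. For small $\epsilon$, Lemmas 1 and 3 show that $\chi^{(p)}-(1-q^p)$ differs asymptotically from $\mathbf EK(m)/(\epsilon N)$ by at most $\eta$.

The entropy inequality, Gaussian comparison and (5) give, for $s>0$,

$$s\,|\mathbf EK(m)|\le uN+\mathbb E\log\mu\big(e^{sp\,g\cdot m}\big).\tag{7}$$

Now apply Lemma 2 with $p=1$. Both $\mu(e^{\lambda g\cdot m})$ and $\mu(e^{\lambda g\cdot\sigma})$ are w.h.p. at least $e^{-o(N)}$, by Jensen's inequality. The exceptional set is therefore negligible in both. Their logarithms concentrate, so for small $\lambda$

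$$0\le\limsup_N\frac1N\mathbb E\log\mu(e^{\lambda g\cdot m})\le\lambda^2(\Delta/2+2\eta).$$

In particular $\Delta\ge0$.

Take $s=a\epsilon$ in (7), with $a>0$ fixed. The quantity in the theorem is then at most

$$\eta+8p^2/a+ap^2(\Delta/2+2\eta).$$

Let $\eta\to0$ and optimize over $a$. ∎

## VI. Replica symmetry breaking produces traps

The proof has two parts. First, RSB supplies exponentially many distant regions of configuration space, in each of which the unperturbed constrained free energy [16] is almost flat. Then the perturbation turns one of them into a trap.

Fix a decomposition and $0<r<\delta\le q$. For a vector $m^a\in[-1,1]^N$, define its *core* and its *well* by

$$A_a=\{\tau:\|m-m^a\|^2\le r\},\qquad W_a=\{\tau:\|m-m^a\|^2\le\delta\}.$$

A *system of wells* with parameters $(\alpha,\eta,\delta,r,C_0)$ consists of $M=\lceil e^{\alpha^2N/2}\rceil$ such vectors satisfying

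$$\big|\|m^a\|^2-q\big|\le r,\qquad\|m^a\pm m^b\|^2>\delta\quad(a\ne b),\tag{8}$$

$$\mu(A_a)\ge e^{-C_0\alpha^2N},\qquad\mu(W_a)\le e^{\eta\alpha^2N}\mu(A_a).\tag{9}$$

The wells depend on $H$ but not on $J$.

### A. From the Parisi distribution to wells

**Lemma 4.** *Assume (H1), (H2) and $\Delta>0$. Given $\eta\in(0,1)$, put*

$$\eta_0=\eta\Delta^2/500,\qquad\delta=\eta_0^2/60,\qquad C_0=600/\Delta^2 .$$

*For each $r\in(0,\delta)$, all large $\ell$, all small $\alpha>0$ and all large $N$, there is a system of wells with these parameters.*

*Proof.* Let $\lambda=10\alpha/\Delta$ and $Z=\mu(e^{\lambda g\cdot\sigma})$. Let $\mu_g$ be the Gibbs measure in the field $\lambda g$. Draw $g$, then draw a configuration from $\mu_g$. Call its magnetization $m^0$, and call the corresponding core and well $A$ and $W$.

By (H2) and concentration, w.h.p. $\log Z$ is within $\eta_0\lambda^2N/2$ of $(1-q+\Delta)\lambda^2N/2$. In particular $Z\ge1$, and we work on this event.

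Consider $g$ together with two replicas, each drawn from $\mu$ or from $\mu_g$. Their density with respect to $\gamma\otimes\mu\otimes\mu$ has $L^2$ norm at most $e^{4\lambda^2N}$. Thus an event of probability $y$ under that product measure has probability at most

$$e^{4\lambda^2N}\sqrt y .\tag{10}$$

We establish four properties.

(i) By Lemma 2 with $p=1$, w.h.p. there is a set of weight at most $e^{-\kappa N}$ under both $\mu$ and $\mu_g$, outside which

$$\Big|\log\frac{\mu_g(\tau)}{\mu(\tau)}-\lambda g\cdot m+\frac\Delta2\lambda^2N\Big|\le\eta_0\lambda^2N.$$

(ii) W.h.p., $\Delta\lambda N/4\le g\cdot m^0\le5\lambda N$. Indeed, (i) bounds the $\mu_g$-weight of $\{g\cdot m<\Delta\lambda N/4\}$ by $e^{(\eta_0-\Delta/4)\lambda^2N}+e^{-\kappa N}$. The upper bound follows from (10) with $y=e^{-25\lambda^2N/2}$.

(iii) W.h.p., the part of $W$ where $|g\cdot(m-m^0)|>\eta_0\lambda N$ has weight at most $e^{-10\lambda^2N}$ under both $\mu$ and $\mu_g$. To see this, use (10) with

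$$y=2e^{-\eta_0^2\lambda^2N/(2\delta)}=2e^{-30\lambda^2N},$$

followed by Markov's inequality.

(iv) For some $c>0$ independent of $N$, with probability at least $c$, we have $\mu_g(A)\ge c$ and $\big|\|m^0\|^2-q\big|\le r$. To prove this, take two replicas from $\mu_g$. For small $\lambda$, (H1), Hoeffding's inequality and (10) show that w.h.p.

$$\big|\|m\|^2-q\big|,\quad\big|\|m'\|^2-q\big|,\quad|Q(\sigma,\sigma')-Q(m,m')|$$

are all at most $r/10$. Since $q$ belongs to the support of $P$, the event $Q(\sigma,\sigma')>q-r/10$ has probability bounded below. On the intersection of these events, $\|m-m'\|^2\le r$. This proves (iv).

Call $(g,m^0)$ *good* if all four properties hold. This has probability at least $c/2$ for large $N$.

For a good pair, put $E_0=\lambda g\cdot m^0-\Delta\lambda^2N/2$, so that $E_0\le5\lambda^2N$. Outside the negligible sets in (i) and (iii), the log density of $\mu_g$ on $W$ is within $2\eta_0\lambda^2N$ of $E_0$. Therefore, for small $\lambda$,

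$$\mu(A)\ge\tfrac c2\,e^{-E_0-2\eta_0\lambda^2N},\qquad\mu(W)\le e^{-E_0+2\eta_0\lambda^2N}+2e^{-10\lambda^2N}.$$

Since $5\eta_0\lambda^2=\eta\alpha^2$ and $6\lambda^2=C_0\alpha^2$, this proves (9).

It remains to count the good centres. Fix $v\in[-1,1]^N$, and suppose that $(g,m^0)$ is good and $\|m^0-v\|^2\le\delta$. By (ii), either $g\cdot v$ or $g\cdot(m^0-v)$ is at least $\Delta\lambda N/8$. The first event has probability at most $e^{-\Delta^2\lambda^2N/128}$. By (10), the second has probability at most

$$e^{4\lambda^2N-\Delta^2\lambda^2N/(256\delta)}\le e^{-\lambda^2N}.$$

Take a maximal family of good centres satisfying (8). The wells around these centres and their opposites cover all good centres. The family therefore has at least $\frac c8e^{\Delta^2\lambda^2N/128}$ members. For large $N$ this exceeds $M=\lceil e^{\Delta^2\lambda^2N/200}\rceil$. ∎

### B. From wells to a trap

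**Lemma 5.** *Let $L\ge1$, $\theta=L+4$ and $\eta=1/(10\theta^2)$. Suppose $0<\delta\le q$ and $(1-\delta/4)^p\le\eta$. There is $r>0$, depending only on $L,\delta,p,q$, with the following property.*

*Fix $C_0$ and a decomposition that resolves $q$ to accuracy $r$. If $\alpha$ is small enough and a system of wells exists for all large $N$, there is a trap of excess $Lq^p$ at $\epsilon=\alpha/(\theta q^{p/2})$.*

*Proof.* Put

$$\hat\epsilon=\epsilon q^{p/2}=\alpha/\theta,\qquad E=\hat\epsilon^2N,\qquad G(v)=K(v)/q^{p/2}.$$

Choose $r\le\delta/8$ so small that:

- $2p\sqrt r\le\eta q^{p/2}$;
- $(1\pm r/q)^p$ lies within $\eta$ of $1$;
- Lemmas 1 and 2 hold with tolerance $q^p/10$ and $\zeta=r$.

Outside the exceptional set we then have $|\Theta-\Theta_0|\le E/10$. For small $\alpha$, its weight $e^{-\kappa N}$ is negligible compared with $e^{-C_0\alpha^2N}$. We write $Z(\mathcal S)=\mu(1_{\mathcal S}e^{\epsilon K(\sigma)})$.

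*The deepest well.* By (8), the variables $G(m^a)$ have variances within $\eta N$ of $N$, and covariances at most $\eta N$ in absolute value. Let $m^*$ maximize $G(m^a)$, and let $A$ and $W$ be its core and well. Comparison with $M$ independent Gaussians of variance $(1-2\eta)N$, together with concentration, gives w.h.p.

$$G(m^*)\ge(1-2\eta)\alpha N.\tag{11}$$

*Its weight.* By (5), the Gaussian variable $\mu(K(m)\mid A_a)-K(m^a)$ has variance at most $p^2rN$. W.h.p. all these variables are at most $2p\sqrt r\,\alpha N$ in absolute value. Jensen's inequality and (11) then give

$$\mu\big(1_Ae^{\epsilon K(m)}\big)\ge\mu(A)\,e^{(1-3\eta)\theta E}.$$

Using Lemma 2 and (9), where $\eta\alpha^2N=E/10$, we obtain w.h.p.

$$Z(W)\ge\mu(W)\,e^{\Theta_0+(\theta-1)E}.\tag{12}$$

*Its boundary.* Let $\partial W_a$ consist of the configurations in $W_a$ from which one spin flip leads out of $W_a$. A flip changes boundedly many coordinates of $m$, so $\|m-m^a\|^2=\delta-O(1/N)$ on $\partial W_a$.

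Let $\Sigma_a$ be the part of $\partial W_a$ on which $\big|\|m\|^2-q\big|\le r$. There $0\le Q(m,m^a)\le q(1-\delta/4)$, so $G(m)$ and $G(m^a)$ have covariance at most $\eta N$. Hence

$$\mathbb E\sum_ae^{\alpha G(m^a)}\,\frac{\mu(1_{\Sigma_a}e^{\hat\epsilon G(m)})}{\mu(W_a)}\le M\exp\Big(\frac N2\big[(1+\eta)(\alpha^2+\hat\epsilon^2)+2\eta\alpha\hat\epsilon\big]\Big).$$

Apply Markov's inequality, keep only the term of the deepest well, and use (11). W.h.p.,

$$\log\frac{\mu(1_{\Sigma_*}e^{\epsilon K(m)})}{\mu(W)}\le\Big(\frac52\eta\theta^2+\frac{1+\eta}2+\eta\theta\Big)E+o(N)\le0.8\,E .$$

The rest of $\partial W$ is exceptional. Lemma 2 therefore gives $Z(\partial W)\le\mu(W)e^{\Theta_0+E}$. With (12), the law $\nu=\pi(\cdot\mid W)$ satisfies w.h.p.

$$\nu(\partial W)\le e^{-(\theta-2)E}.\tag{13}$$

*Its lifetime.* If moves that leave $W$ are suppressed, the dynamics has $\nu$ as a stationary law. Couple this dynamics to the true one until the first suppressed move. The probability of such a move before time $t$ is at most $Nt\,\nu(\partial W)$. By (13), this is at most $e^{-E}$ for $t\le e^{E}$ and large $N$. This is the second property of a trap, with $c=q^p\epsilon^2$.

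*Its energy.* The nonexceptional part of $W$ on which $\epsilon K(m)\le(\theta-2)E$ has $Z$-weight at most $\mu(W)e^{\Theta_0+(\theta-1.9)E}$. By (12), this is exponentially smaller than $Z(W)$. Since $\max_\tau|K(m)|/N$ is bounded in $L^2$, it follows that

$$\liminf_N\frac{\mathbb E\,\nu(K(m))}{\epsilon N}\ge(\theta-2)q^p.$$

The set $W$ depends only on corridor spins, so $\nu$ has $\mathcal D=0$. Also

$$D(\nu\|\mu)\le2\epsilon\max_\sigma|K|+C_0\alpha^2N,$$

which has mean $O(\epsilon N)$. Lemma 1 now gives

$$\liminf_N\frac{\mathbb E\,\nu(K)}{\epsilon N}\ge1-q^p-\frac{q^p}{10}+(\theta-2)q^p\ge1+Lq^p.\qquad∎$$

*Proof of Theorem 2.* Take $\eta$ from Lemma 5 and $\delta$ from Lemma 4. Then $\delta$ is $\Delta^4$ times a constant depending only on $L$. The condition on $p$ in Lemma 5 holds as soon as $p\ge(4/\delta)\log(1/\eta)$. Choose $r$ from Lemma 5, then $\ell$ large, and finally $\epsilon$ small. ∎

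The traps lie above equilibrium in free energy density. For a trap of excess $y$, the entropy inequality and (2) give, for $s>0$,

$$s\,\mathbb E\nu(K)\le-\mathbb E\log\pi(W)+N(s\epsilon+s^2/2).$$

With $s=y\epsilon$, this reads $-N^{-1}\mathbb E\log\pi(W)\ge y^2\epsilon^2/2-o(1)$. The total effect of the perturbation on the free energy density is also of order $\epsilon^2$.

## VII. A two-dimensional example

We prove Theorem 3 by constructing wells directly. We use the decomposition with no cells, for which $m=\sigma$ and $q=1$.

### A. The model

Fix a large integer $k_0$. Let $b_k=2(k+k_0)$, $a_{-1}=a_0=1$ and $a_k=b_ka_{k-2}$.

A block of level $0$ is a site of $\mathbb Z^2$ carrying one *base spin*. A block of level $k$ is a row of $b_k$ blocks of level $k-1$, horizontal for odd $k$ and vertical for even $k$. It has length $a_k$ and width $a_{k-1}$. The system is a single block whose level tends to infinity.

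Each block of level $k\ge1$ has a *spine*, a lattice line running along its length. For $k\ge2$, place it at transverse coordinate $a_{k-3}$, counting from $0$. Parallel spines of different levels $\ge2$ then occupy different lines, so each site lies on at most three spines.

Every site of a spine carries two more spins, $s$ and $c$. We give each lattice site seven spins, and charge an energy $b_1$ for each unused spin that is negative.

A spine crosses the spine of each of its sub-blocks once. The *hub* of a sub-block is its own $s$-spin at the crossing. The hub of a level-$0$ block is its base spin.

With $U_k=3b_k+\log(10a_k)$, a block of level $k$ has the following energy:

- $U_k$ for each pair of neighbouring $s$-spins, or neighbouring $c$-spins, that disagree on its spine;
- $U_k$ for each crossing where its $c$-spin is positive and its $s$-spin disagrees with the sub-block's hub;
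- $2b_k$ if its first $c$-spin is negative.

The interactions have finite range. The couplings are unbounded, but (1) holds because $\sum_kU_k^2/a_{k-1}<\infty$.

The base spins and $s$-spins form a tree. Take as variables the $c$-spins, the products along the edges of this tree, and one spin at its root. The variables of different blocks are then independent. A block can be in three kinds of state:

- *Ordered*, with weight $1$: all $c$-spins are positive, and the spine and hubs agree.
- *Melted*, in $2^{b_k}$ ways of weight $e^{-2b_k}$ each: all $c$-spins are negative, the spine is aligned, and the hubs are arbitrary.
- *Defective*: any other state. These have total weight at most $10a_k2^{b_k}e^{-U_k}\le e^{-2b_k}$.

A block thus fails to be ordered with probability at most $e^{-b_k}$. Put $\varrho=2\sum_{k\ge1}e^{-b_k}$, which tends to zero as $k_0\to\infty$.

### B. The wells

Fix a large $k$ and write $b=b_k$. Let $N_k$ be the number of blocks of level $k-1$, and set $\alpha^2=N_k/N$. This ratio is independent of $N$ and tends to zero with $k$. In this subsection, $o(1)$ refers to $N\to\infty$ followed by $k\to\infty$, and $\mathcal H$ is the binary entropy function.

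*The centres.* Consider the configurations in which:

- the root and all unused spins are positive;
- every block of level $k$ is melted, with exactly half its hubs reversed;
- all other blocks are ordered.

There are $2^{(1-o(1))N_k}$ of them. For small $\delta$, a greedy selection gives $\lceil e^{N_k/2}\rceil$ that pairwise differ on more than a fraction $2\delta$ of these hubs. Base spins are one seventh of all spins, so $\|m^a-m^{a'}\|^2>\delta$ for distinct centres. The level-one $c$-spins are positive in every centre, so $\|m^a+m^{a'}\|^2\ge4/7$. Thus (8) holds.

*The cores.* Prescribing the root and all variables of level $\ge k$ as in a centre has probability at least $e^{-(2+o(1))N_k}$. Given this event, the mean squared distance from the centre is at most $4\varrho$. If $8\varrho\le r$, Markov's inequality gives

$$\mu(A_a)\ge e^{-(2+o(1))N_k}.\tag{14}$$

*The wells.* Call a level-$k$ block *close* if its base spins agree with those of the centre, up to an overall sign, outside a fraction $\sqrt\delta$. These events are independent for different blocks. In $W_a$, all but a fraction $2\sqrt\delta$ of the blocks are close.

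Call a sub-block *unfaithful* if more than a quarter of its base spins disagree with its hub. This happens independently for different sub-blocks, with probability at most $4\varrho$. If $\varrho$ is small enough in terms of $\delta$, the probability that more than $\sqrt\delta\,b$ sub-blocks are unfaithful is at most

$$2^b(4\varrho)^{\sqrt\delta\,b}\le e^{-2b}.$$

Otherwise, the hubs of a close block match those of the centre, up to sign, with at most $3\sqrt\delta\,b$ errors. The pattern of the centre is balanced, so the block cannot be ordered. Counting melted and defective states, a block is close with probability at most $4e^{-(2-\mathcal H(3\sqrt\delta))b}$.

A union bound over the set of close blocks costs a factor $2^{N_k/b}$. Hence

$$\mu(W_a)\le\exp\Big(-\big[(1-2\sqrt\delta)\big(2-\mathcal H(3\sqrt\delta)\big)-o(1)\big]N_k\Big).\tag{15}$$

Given $L$, take $\eta$ from Lemma 5. Choose $\delta$ so small that the bracket in (15) exceeds $2-\eta/2$ for large $k$. Then choose $p$ and $r$ as in Lemma 5, and finally $k_0$ so that $\varrho$ is small enough. Equations (14) and (15) give (9) with $C_0=3$, for every large $k$. Lemma 5 proves Theorem 3. ∎

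## VIII. Two remaining puzzles

### A. Does a quench find the traps?

Our initial states are selected using $J$. Theorem 2 shows that, in the presence of RSB, no argument valid for all initial conditions can establish the equality of static and dynamic susceptibilities. It does not show that $X\ne x$ after a quench. For the quench we have only the bound of Theorem 1. A proof of $X=x$ through long-range perturbations must therefore use the way the sample is prepared.

### B. How small can $p$ be?

We need large $p$ so that the perturbation decorrelates across a well. Since the identification of $X$ with $x$ uses all moments, this suffices for our purpose. The case $p=2$ remains open.

We have also not proved that any particular lattice model satisfies (H2) with a nontrivial $P$. In particular, the model of Section VII is not claimed to be stochastically stable.

## IX. Conclusions

Nucleation keeps a weakly perturbed finite-dimensional system within relative entropy density $O(\epsilon^2)$ of its unperturbed equilibrium. Without replica symmetry breaking, all locally equilibrated states this close absorb the same energy to leading order, and the static and dynamic susceptibilities agree. With replica symmetry breaking, there are exponentially many distinct regions this close, and a long-range perturbation can stabilize one of them. Under (H1) and (H2), a nontrivial Parisi distribution is thus equivalent to a dependence on history that survives infinite time and vanishing perturbation.
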